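\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Monodromy of Kodaira Fibrations of Genus $3$ and $4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the monodromy action of a Kodaira fibration on the homology of its fibers. In genus $4$, exactly nine complex Lie algebras arise from fibrations whose Jacobians have no elliptic factor and whose base is not totally geodesic in $\mathcal{A}_4$, and at most three more can arise otherwise. Every non-isotrivial family of abelian surfaces over a complete curve is, after base change, an isogeny factor of the Jacobian of a genus $4$ Kodaira fibration, and this fails in genus $3$. In genus $3$ we obtain sharp integral restrictions: the Jacobians can share an elliptic curve of degree $d$ if and only if $d\ge5$, and they can do so with monodromy group $Sp(4)$ if and only if $d\ge6$.
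\end{abstract}
\maketitle

\section{Introduction}\label{intro}
By a Kodaira fibration of genus $g$ we mean a smooth morphism $f\colon S\to B$ from a complex projective surface onto a smooth curve whose fibers $F_b$ are connected curves of genus $g$, not all isomorphic. The first examples are due to Kodaira \cite{Ko}, and one always has $g\ge3$ \cite{Kas}. The group $\pi_1(S)$ is an extension of $\pi_1(B)$ by $\pi_1(F_b)$, and a basic invariant of this extension is the action of $\pi_1(B)$ on $V=H_1(F_b,\Q)$.

\begin{defn}
The \emph{connected monodromy group} $T$ of $f$ is the identity component of the $\Q$-Zariski closure of the image of $\pi_1(B)$ in $GL(V)$. We write $\mathfrak{t}$ for the Lie algebra of $T_\C$.
\end{defn}

\begin{question}\label{question}
Which groups $T$ occur in a given genus, and how can they sit with respect to the lattice $H_1(F_b,\Z)$?
\end{question}

Arapura \cite{Ar} showed that $T$ is a non-trivial semisimple group of symplectic Hermitian type. For $g=3$, the main theorem of Flapan \cite[Theorem 9.1]{F1} lists five types of groups and leaves the existence of two of them open. In \cite{F2} she proposes to reach genus $4$ by cutting Shimura varieties with the Schottky divisor, an idea that we also use. Fibrations with $V^T\neq0$ are studied by Bregman \cite{Br}, and explicit complete curves of small fiber genus are constructed in \cite{GH,GR}.

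Our first result extends the classification to genus $4$. Call a fibration \emph{exceptional} if its very general Jacobian contains an elliptic curve, or if the image of $B$ in $\mathcal{A}_g$ is totally geodesic.

\begin{thm}\label{genus four}
The Lie algebras $\mathfrak{t}$ of the non-exceptional Kodaira fibrations of genus $4$ are exactly the following nine:
\[\fsp_8,\qquad \fsl_4,\qquad \fsp_4\times\fsp_4,\qquad \fsp_4\times\fsl_2^k\ \ (k=0,1,2),\qquad \fsl_2^k\ \ (k=2,3,4).\]
For an exceptional fibration of genus $4$, the only further possibilities are $\fsl_2$, $\fsl_3$ and $\fsp_6$.
\end{thm}

We do not decide whether these last three occur. For summands of $V$ of dimension $4$, we can prescribe the whole variation of Hodge structures and not only its group.

\begin{thm}\label{universal}
Every non-isotrivial family of abelian surfaces over a smooth complete curve is, after a finite base change, an isogeny factor of the relative Jacobian of a Kodaira fibration of genus $4$. No smaller genus has this property.
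\end{thm}

In genus $3$ we address the second half of Question \ref{question}. If $V^T\ne0$, then $V^T=H_1(E,\Q)$ for an elliptic curve $E\subset J(F_b)$ that does not depend on $b$. Let $d$ be the intersection number of an oriented basis of $V^T\cap H_1(F_b,\Z)$. This is the degree of the polarization on $E$, and also the degree of the dual map $F_b\to E$. We call $(E,d)$ the \emph{fixed part} of $f$.

\begin{thm}\label{genus three}
Let $E$ be any elliptic curve, and consider Kodaira fibrations of genus $3$ with fixed part $(E,d)$.
\begin{enumerate}
\item If $d\le4$, there are none.
\item If $d=5$, the groups $T_\C$ that occur are exactly $SL(2)$ and $SL(2)^2$. The abelian surfaces complementary to $E$ always have multiplication by $\Q(\sqrt5)$.
\item If $d\ge6$, the groups $T_\C$ that occur are exactly $SL(2)$, $SL(2)^2$ and $Sp(4)$.
\end{enumerate}
\end{thm}

The forms of these groups over $\Q$ are recorded in Theorem \ref{main}, which as a by-product covers the two cases left open in \cite{F1}. Our results differ from \cite{F1,F2} at a few points, which are discussed in Remark \ref{comparison}.

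As in \cite{F1}, we look for complete curves in a Shimura variety that miss the decomposable locus, and we compute their monodromy with the following theorem.

\begin{thm}[Andr\'e {\cite[Theorem 1]{An}}]\label{andre}
The connected monodromy group of a family of abelian varieties over a smooth connected variety is a normal subgroup of the derived group of the Hodge group of a very general fiber.
\end{thm}

The difficulty is that the decomposable locus is usually too large to be avoided by a general curve. For unitary groups we shrink it, by choosing a lattice whose splittings are obstructed by Hilbert reciprocity. For $Sp(4)$ it always contains a divisor, and a Borcherds product of weight proportional to $6-d$ decides whether that divisor can be avoided.

Sections \ref{families} and \ref{restrictions} contain general constructions and restrictions, and Section \ref{simple} treats simple Jacobians. Section \ref{borcherds} studies the divisor just mentioned. Sections \ref{three} and \ref{four} treat non-simple Jacobians in genus $3$ and $4$, and Section \ref{final} assembles the classification.

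\section{Kodaira Fibrations from Families of Abelian Varieties}\label{families}
A \emph{family} is a polarized abelian scheme. A \emph{base change} of a complete curve is a finite cover by a smooth connected curve. Base change does not affect connected monodromy groups, and we use it freely to introduce level structures. We write $Z^*$ for the Satake--Baily--Borel compactification of a Shimura variety $Z$.

\begin{lem}\label{curves}
Let $Y$ be an irreducible projective variety of positive dimension, and let $W$ be a countable union of closed subsets of codimension at least $2$. Any two points of $Y\setminus W$ lie on an irreducible complete curve disjoint from $W$.
\end{lem}
\begin{proof}
Cut $Y$ by very general hypersurfaces of large degree through the two points and apply Bertini's theorem.
\end{proof}

Every indecomposable principally polarized abelian threefold is the Jacobian of a smooth curve \cite{OU}. The same holds for an indecomposable fourfold at which the Schottky form vanishes \cite{Ig}. The \emph{Schottky locus} of a principally polarized family of fourfolds is the zero set of this modular form in the base. The form has positive weight, so it vanishes somewhere on each complete curve over which the family is non-isotrivial. If the base contains such a curve, the Schottky locus is therefore non-empty, with components of codimension at most $1$.

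\begin{lem}\label{torelli}
Consider a non-isotrivial family of indecomposable principally polarized abelian varieties of dimension $g\in\{3,4\}$ over a complete curve $C$. If $g=4$, assume that the Schottky locus is all of $C$. After a base change, the family is the relative Jacobian of a Kodaira fibration.
\end{lem}
\begin{proof}
Fix a level $n\ge3$. A stable curve whose Jacobian is an indecomposable abelian variety is smooth. Hence the Torelli map from $\mathcal{M}_g[n]$ to the indecomposable locus of $\mathcal{A}_g[n]$ is finite. Normalize a component of $C\times_{\mathcal{A}_g[n]}\mathcal{M}_g[n]$ that dominates $C$.
\end{proof}

Let $(A_1,\theta_1)$ and $(A_2,\theta_2)$ be polarized abelian varieties. Choose an isomorphism between the kernels of the two polarizations that inverts the Weil pairing; one exists whenever the kernels are isomorphic groups. The quotient $A$ of $A_1\times A_2$ by its graph has a principal polarization inducing $\theta_i$ on $A_i$ \cite[\S6.3]{BL}. We say that $A$ is obtained by \emph{gluing}. The construction works in families once the kernels have been made constant.

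\begin{lem}\label{gluing}
Suppose that $\Hom(A_1,A_2)=0$, that $A_1$ is not a polarized product, and that $\theta_2$ is not principal on any non-zero abelian subvariety of $A_2$. Then $A$ is indecomposable.
\end{lem}
\begin{proof}
Let $e$ be the projector onto a polarized factor of $A$. It preserves each $A_i$. Its restriction to $A_1$ is a symmetric idempotent, so after replacing $e$ by $1-e$ if necessary we have $e(A_1)=0$. Then $e(A)$ is a principally polarized subvariety of $A_2$, and so $e=0$.
\end{proof}

In the opposite direction, recall that an elliptic curve of degree $1$ in a polarized abelian variety is always a polarized factor.

\section{Restrictions on the Monodromy Group}\label{restrictions}
A family is isotrivial exactly when its connected monodromy group is trivial. So if a family is non-isotrivial and the derived Hodge group of its very general fiber is almost simple over $\Q$, then that group equals $T$, by Theorem \ref{andre}. The classification of Hodge groups in prime dimension \cite{Ri} now gives the following table for non-isotrivial families whose very general fiber $A$ is simple.
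\begin{equation}\label{table}
\begin{array}{c|l|l}
\dim A&\End_\Q(A)&T\\ \hline
2,\ 3&\Q&Sp(4),\ Sp(6)\\
2,\ 3&\text{a totally real field $L$ of degree $\dim A$}&R_{L/\Q}SL(2)\\
2&\text{an indefinite quaternion division algebra $Q$}&SL_1(Q)\\
3&\text{an imaginary quadratic field $K$}&SU_K(2,1)
\end{array}
\end{equation}
Here $SU_K(r,s)$ is the special unitary group of the diagonal Hermitian form over $K$ with $r$ entries $1$ and $s$ entries $-1$.

After a base change, any family over a complete curve is isogenous to a product of families with simple very general fibers. The elliptic factors are isotrivial because the $j$-line is affine (compare \cite[\S4]{F1}). Thus \eqref{table} contains all possible groups in genus $3$.

\begin{prop}\label{list}
In genus $4$, the algebra $\mathfrak{t}$ is one of the twelve algebras named in Theorem \ref{genus four}. If it is $\fsl_2$, $\fsl_3$ or $\fsp_6$, the fibration is exceptional.
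\end{prop}
\begin{proof}
By Moonen and Zarhin \cite{MZ}, the complexified derived Hodge Lie algebra of a simple abelian fourfold is $0$, $\fsp_8$, $\fsp_4$, $\fsp_4^2$, $\fsl_4$, or $\fsl_2^k$ with $2\le k\le4$. If the very general Jacobian is simple, $\mathfrak{t}$ is a non-zero ideal in one of these.

If it has a simple factor of dimension $3$, then it also has an elliptic factor, and $\mathfrak{t}$ is $\fsp_6$, $\fsl_2^3$ or $\fsl_3$. Otherwise $\mathfrak{t}$ is a subalgebra of $\mathfrak{t}_1\times\mathfrak{t}_2$ surjecting onto both factors, where $\mathfrak{t}_i\in\{0,\fsl_2,\fsl_2^2,\fsp_4\}$. It is then isomorphic to the product of $\mathfrak{t}_1$ and an ideal of $\mathfrak{t}_2$.

Finally, the smallest totally geodesic subvariety containing the image of $B$ is uniformized by the symmetric space of $T(\R)$ \cite[\S\S3--4]{Mo}. So the image of $B$ is totally geodesic exactly when this space has dimension $1$, which is the case if $\mathfrak{t}=\fsl_2$.
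\end{proof}

\begin{lem}\label{two moduli}
Fix an abelian surface $A$. The curves of genus $4$ whose Jacobian has $A$ as an isogeny factor lie in a countable union of subvarieties of $\mathcal{M}_4$ of dimension at most $2$.
\end{lem}
\begin{proof}
Such a curve $F$ maps onto a curve generating $A$, whose normalization $F'$ has genus $g'\ge2$. These maps form countably many algebraic families. The normal sheaf of $F'\to A$ modulo torsion embeds in the canonical sheaf of $F'$. Hence the image curves move in families of dimension at most $g'$ \cite[Chapter XXI, \S9]{ACG}. Translations account for two of these dimensions, so $F'$ has at most $g'-2$ moduli. This proves the claim if $g'=4$. Otherwise Riemann--Hurwitz shows that $g'=2$ and that $F\to F'$ has at most two branch points.
\end{proof}

\section{The simple case}\label{simple}
\subsection{Real multiplication}
\begin{lem}\label{hilbert}
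Let $L$ be a totally real field of degree $g\ge2$ with no proper subfield other than $\Q$. In a Hilbert modular variety for $L$, the locus where $\End_\Q(A)\ne L$ is a countable union of CM points and Shimura curves.
\end{lem}
\begin{proof}
Each isotypic factor of $A$ has dimension divisible by $g$, so $R=\End_\Q(A)$ is a simple algebra. If its center is not contained in $L$, then $A$ is of CM type. If the center is $L$, then $R$ is $L$ or $M_2(L)$. The latter would put the complex structure in $L\otimes\R$, which is impossible. If the center is $\Q$, then $\dim R\ge g^2$. The commutant of $R$, which contains the Hodge group, then has dimension at most $4$, so the locus with endomorphisms by $R$ has dimension at most $1$.
\end{proof}

\begin{prop}\label{real}
If $L$ is as in Lemma \ref{hilbert} and $g\in\{3,4\}$, then $R_{L/\Q}SL(2)$ occurs in genus $g$, with simple Jacobians.
\end{prop}
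\begin{proof}
The case $g=3$ is in \cite[Proposition 5.1]{F1}. For $g=4$, take a Hilbert modular variety $Z$ of principally polarized fourfolds. The set $Z^*\setminus Z$ is finite, and the Schottky locus has a component of dimension at least $3$. By Lemmas \ref{curves} and \ref{hilbert}, this component contains a complete curve along which $\End_\Q(A)=L$. Such fourfolds are simple with Hodge group $R_{L/\Q}SL(2)$ \cite{MZ}. Apply Lemma \ref{torelli}.
\end{proof}

\subsection{Unitary groups}
Let $K=\Q(\delta)$, where $\delta^2=-m$ and $m>0$ is squarefree. For $g\in\{3,4\}$, give $V=K^g$ the diagonal Hermitian form $h$ with entries $\pm1$ and signature $(2,g-2)$. Write $h=q+\delta\omega$, where $q$ is symmetric and $\omega$ is alternating. Then $q(u,v)=\omega(\delta u,v)$.

Regard Siegel space $\HH_g$ as the set of complex structures $J$ on $V_\R$ for which $\omega(J\cdot,\cdot)$ is symmetric and positive definite. The $K$-linear ones form the symmetric space $\mathcal{D}$ of $SU(2,g-2)$. It is the fixed locus of $\iota=\delta/\sqrt m$. A lattice $\Lambda\subset V$ that is unimodular for $\omega$ defines a principally polarized family over $\mathcal{D}$. Its decomposable locus is the union of the fixed loci $\mathcal{D}^\sigma$, where $\sigma=(1,-1)$ runs over the involutions attached to the non-trivial $\omega$-orthogonal splittings $\Lambda=W\oplus W'$.

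\begin{lem}\label{involution}
If $\dim\mathcal{D}^\sigma\ge g-2$, then either $\sigma$ is $K$-linear or $q$ vanishes identically on $W$ or on $W'$.
\end{lem}
\begin{proof}
Fix $J\in\mathcal{D}^\sigma$ and put $U=(V_\R,J)\cong\C^g$. Both $\sigma$ and $\kappa=-J\iota$ are unitary involutions of $U$. The tangent space of $\HH_g$ at $J$ is $\mathrm{Sym}^2U$, on which $\iota$ acts as $-\kappa$. So $\dim\mathcal{D}^\sigma$ is the multiplicity in $\mathrm{Sym}^2U$ of the character $\chi$ with $\chi(\kappa)=-1$ and $\chi(\sigma)=1$.

Under the dihedral group $\langle\kappa,\sigma\rangle$, the space $U$ is a sum of lines and irreducible planes. The character $\chi$ occurs at most once in the tensor product of two irreducibles. It does not occur in the square of a line, or in the product of a line and a plane. Suppose that it occurs in $\mathrm{Sym}^2U_1$ for an irreducible plane $U_1$. Then $\sigma$ fixes the product of the two eigenvectors of $\kappa$ in $U_1$, so it exchanges their lines. Thus $\sigma$ and $\kappa$ anticommute on $U_1$.

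Assume that $\sigma$ is not $K$-linear, so that $U$ contains an irreducible plane. If the other summands are lines, the hypothesis forces $\sigma$ to anticommute with $\kappa$ on the plane and to be scalar on its complement. Otherwise $U=U_1\oplus U_2$ is a sum of two planes. Then $\chi$ occurs in one square, say $\mathrm{Sym}^2U_1$, and also in $\mathrm{Sym}^2U_2$ or in $U_1\otimes U_2$. In the last case $U_2\cong U_1^*\otimes\chi$. Either way $\sigma$ and $\kappa$ anticommute on all of $U$.

In each case $\delta$ carries one eigenspace of $\sigma$ into the other. The form $q=\omega(\delta\cdot,\cdot)$ vanishes on that eigenspace.
\end{proof}

We control both alternatives by local conditions. Let $G\in GL_g(\Q_p)$ be symmetric, and give $(K\otimes\Q_p)^g$ the Hermitian form with Gram matrix $G$. The lattice
\[\Lambda_N(G)=p^{-N}\Z_p^g\oplus\delta p^NG^{-1}\Z_p^g\]
is unimodular for $\omega$. In its natural coordinates $(x,y)\in\Z_p^{2g}$, the form $\omega$ is the standard symplectic form, and $p^{2N}q$ is the quadratic form $x^tGx+mp^{4N}y^tG^{-1}y$.

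\begin{lem}\label{local}
For all large $N$ the following hold.
\begin{enumerate}
\item Let $e$ be a $K$-linear self-adjoint idempotent of $K$-rank $r$ that preserves $\Lambda_N(G)$. Modulo norms, the determinant of $h$ on the image of $e$ equals the determinant of some orthogonal summand of rank $r$ of $(\Z_p^g,G)$.
\item If $G$ is anisotropic, there are no $q$-isotropic vectors $u,v\in\Lambda_N(G)$ with $\omega(u,v)=1$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that (1) fails for a sequence $e_N$ with $N\to\infty$. By compactness we may assume that the rank $r$ is constant and that $e_N\to e$ in $M_{2g}(\Z_p)$. The idempotent $e$ is self-adjoint for $\omega$ and for the degenerate form $x^tGx$. It therefore preserves the radical $\{x=0\}$ and induces a $G$-self-adjoint idempotent $\bar e$ of the quotient $\Z_p^g$. Its action on the radical is dual to $\bar e$, so $\bar e$ has rank $r$. Lift a basis of $\bar e\Z_p^g$ to vectors $v_1,\dots,v_r$. The determinant of $\bigl(p^{2N}h(e_Nv_i,e_Nv_j)\bigr)$ converges to the determinant of $G$ on $\bar e\Z_p^g$. The squares are open in $\Q_p^*$, so this is a contradiction.

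If (2) fails for infinitely many $N$, then limits of the vectors $u$ and $v$ satisfy $x^tGx=0$. They lie in $\{x=0\}$, on which $\omega$ vanishes, and this contradicts $\omega(u,v)=1$.
\end{proof}

\begin{prop}\label{lattice}
Let $g=3$, or let $g=4$ and $m\equiv3\pmod 4$. There is a unimodular lattice $\Lambda\subset V$ whose decomposable locus in $\mathcal{D}$ has dimension at most $g-3$. This remains true if $\Lambda$ is modified at a sufficiently large prime that splits in $K$.
\end{prop}
\begin{proof}
Put $G_0=\diag(1,p^4,\dots,p^{4(g-1)})$, with coordinates indexed from $0$. We first check that every orthogonal summand of $(\Z_p^g,G_0)$ has square determinant. The ranks of Jordan constituents are invariants, so a summand is an orthogonal sum of lines. Let $v$ generate one of these lines. Then $v^tG_0v$ has valuation $4i$ for some $i$, and it divides every $p^{4j}v_j$. Hence $v^tG_0v\equiv p^{4i}v_i^2\pmod{p^{4i+4}}$, and this is a square by Hensel's lemma.

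A Hermitian space over $K\otimes\Q_p$ is determined by its dimension and its determinant modulo norms. We may therefore define $\Lambda$ by starting with $\Z[\delta]^g$ and replacing its completion by $\Lambda_N(G)$, with $N$ large, at the following primes.
\begin{itemize}
\item If $g=3$, take $G=-G_0$ at each $p\mid2m$.
\item If $g=4$, take $G=G_0$ at each $p\mid m$. At $p=2$, take the sum of two copies of $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.
\item In both cases, take an anisotropic $G$ at one split prime not dividing $2m$.
\end{itemize}

Suppose that $\dim\mathcal{D}^\sigma\ge g-2$. By Lemmas \ref{involution} and \ref{local}(2), $\sigma$ is $K$-linear. Let $W$ be the summand of smaller or equal rank, and let $c\in\Q^*$ be the determinant of $h$ on $W_\Q$. At a split prime every element is a norm. At an inert prime $p\nmid2m$, the lattice $W\otimes\Z_p$ is a unimodular Hermitian lattice, so $\pm c$ are norms.

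If $g=3$, then $W_\Q$ is a $K$-line, and Lemma \ref{local}(1) shows that $-c$ is a norm at each $p\mid2m$. Hilbert reciprocity gives $c<0$.

If $g=4$, the proper non-zero summands of the even lattice chosen at $2$ have rank $2$ and unit determinant. Since $2$ is unramified in $K$, Lemma \ref{local}(1) shows that $W_\Q$ has $K$-dimension $2$ and that $c$ is a norm at each $p\mid 2m$. Hilbert reciprocity gives $c>0$.

In both cases $h$ is definite on $W_\Q$ and on $W'_\Q$. Then $\mathcal{D}^\sigma$ is a point, a contradiction. The argument does not use the lattice at the remaining split primes.
\end{proof}

\begin{prop}\label{unitary}
The group $SU_K(2,1)$ occurs in genus $3$ for every $K$. The group $SU_K(2,2)$ occurs in genus $4$ for every $K$ of odd discriminant. In both cases the very general Jacobian is simple.
\end{prop}
\begin{proof}
Take $\Lambda$ from Proposition \ref{lattice}. Let $Z$ be the quotient of $\mathcal{D}$ by a neat arithmetic subgroup of $SU(V,h)$ preserving $\Lambda$. Call a point of $Z$ Hodge generic if it lies on no proper Shimura subvariety. At such a point the abelian variety is simple, with derived Hodge group $SU(V,h)$. The boundary of $Z^*$ has dimension at most $g-3$. For $g=3$, apply Lemma \ref{curves} to a Hodge generic point and then use Lemma \ref{torelli}.

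For $g=4$ the same argument applies inside a component of the Schottky locus, provided that this component contains a Hodge generic point. Shimura subvarieties are totally geodesic and countable in number. It is therefore enough to arrange that some component is a divisor which is not totally geodesic.

Choose a smooth point $J$ of the reduced Schottky divisor in $\HH_4$. A conormal vector at $J$ is a non-zero symmetric bilinear form $\beta$ on $U=(V_\R,J)$. In a suitable orthonormal basis $e_1,\dots,e_4$ we have $\beta=\diag(c_1,\dots,c_4)$ with $c_1>0$ and all $c_i\ge0$. Put
\[U^+=\langle e_1+ie_2,e_3\rangle,\qquad U^-=\langle e_1-ie_2,e_4\rangle.\]
Some translate $\gamma\mathcal{D}$ with $\gamma\in Sp(V_\R)$ passes through $J$ with tangent space $U^+\otimes U^-\cong M_2(\C)$. It meets the Schottky divisor transversally at $J$, and the intersection has tangent space $\{x_{11}=0\}$. The tangent space of a totally geodesic complex submanifold of $\mathcal{D}$ is closed under the triple product $xy^*z+zy^*x$. This hyperplane is not closed under it, since the matrix units $(x,y,z)=(E_{12},E_{22},E_{21})$ give $E_{11}$.

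These properties persist at a nearby intersection point when $\gamma$ is perturbed. For a large split prime $\ell$, the group $Sp(\Lambda[1/\ell])$ is dense in $Sp(V_\R)$, so we may take $\gamma$ in this group. The lattice $\gamma^{-1}\Lambda$ then gives the required component, and it differs from $\Lambda$ only at $\ell$.
\end{proof}

\section{Borcherds Products and the Product Locus}\label{borcherds}
Let $X_d=\Gamma_d\backslash\HH_2$ be the moduli space of abelian surfaces $(A,\theta)$ with a polarization of type $(1,d)$, where $\Gamma_d$ is the paramodular group. The point $\left(\begin{smallmatrix}\tau&z\\z&w\end{smallmatrix}\right)$ corresponds to the lattice with basis
\[a_1=(\tau,z),\qquad a_2=(dz,dw),\qquad b_1=(1,0),\qquad b_2=(0,1).\]
Up to a common sign, $\theta(a_1,b_1)=1$ and $\theta(a_2,b_2)=d$. The \emph{product locus} $P\subset X_d$ consists of the surfaces containing an elliptic curve of degree $1$. It is the image of $\{z=0\}$.

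For $l^2>4dn$, let $H(n,l)\subset X_d$ be the divisor of surfaces carrying a class $\xi\in NS(A)$ with $\xi^2=2n$ and $\xi\cdot\theta=l$. Thus $P=H(0,1)$. Viewing $\xi$ as an alternating form on $H_1(A,\Z)$, write $\xi=\theta(\alpha\cdot,\cdot)$. Then $\alpha\in\End_\Q(A)$ is self-adjoint, and its eigenvalues are the roots of $dt^2-lt+n$.

\begin{lem}\label{disjoint}
If $n\ge1$ and $0<l\le d$, then $H(n,l)$ is disjoint from $P$. Their closures in $X_d^*$ meet in a finite set.
\end{lem}
\begin{proof}
Both $\xi$ and $\theta-\xi$ have positive square and positive degree, so both are ample. Every curve on $A$ therefore has degree at least $2$, which proves the first claim. It also follows that the eigenvalues of $\alpha$ lie in $(0,1)$.

The boundary curves of $X_d^*$ correspond to the orbits of primitive vectors $v\in H_1(A,\Z)$, namely the vanishing cycles. The curves in the closure of $P$ correspond to $v=b_1$ and $v=b_2$. Suppose that one of them lies in the closure of $H(n,l)$, and approach a general point of it along a punctured disc in $H(n,l)$. After a finite cover of the disc, the monodromy is a non-trivial transvection along $v$ that preserves $\xi$. So $\alpha$ preserves $\Q v$ and $v^\perp$. Being self-adjoint, it acts as a scalar on the symplectic plane $v^\perp/\Q v$.

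For $v=b_1$, the integer $\xi(a_1,b_1)/\theta(a_1,b_1)$ is the eigenvalue of $\alpha$ on $\Q v$. For $v=b_2$, it is the eigenvalue on $v^\perp/\Q v$. Both are impossible.
\end{proof}

We use the following form of the theorem of Borcherds and Gritsenko--Nikulin \cite{GN}; see \cite[Theorem 3.3]{GPY}. Let $\psi=\sum_{n\ge0,\,l}c(n,l)q^n\zeta^l$ be a weak Jacobi form of weight $0$ and index $d$ with integer coefficients. Then there is a meromorphic modular form for $\Gamma_d$ of weight $c(0,0)/2$, with a character of finite order, whose divisor is supported on the translates of the hypersurfaces
\begin{equation}\label{humbert}
n\tau+lz+dmw=0,\qquad \gcd(n,l,m)=1,\quad l^2>4dnm.
\end{equation}
Its order along \eqref{humbert} is $\sum_{k\ge1}c(k^2nm,kl)$. Jacobi forms with the constant term used in the next proof appear in \cite{Gr}, and the products for $d\le4$ are powers of forms found in \cite{GN}.

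\begin{lem}\label{relation}
For some $k>0$ there is a meromorphic modular form $\Phi$ on $X_d$ of weight $k(6-d)$ that vanishes on $P$ and whose other zeros and poles lie on the divisors $H(n,l)$ with $n\ge1$ and $0<l\le d$.
\end{lem}
\begin{proof}
The weak Jacobi forms $\phi_{-2,1}$ and $\phi_{0,1}$ of \cite[\S9]{EZ} have integer coefficients. Their $q^0$-terms are $x$ and $x+12$, where $x=\zeta-2+\zeta^{-1}$. Write
\[(1+(d-1)t)(1-t)^{d-1}=\sum_j c_jt^j,\]
and note that $c_1=0$. For $j\ne1$, let $g_j$ be a monomial of weight $2j$ in the Eisenstein series $E_4$ and $E_6$. Then $\psi=\sum_j c_jg_j\phi_{-2,1}^j\phi_{0,1}^{d-j}$ has weight $0$ and index $d$, and its $q^0$-term is
\[12^{d-1}(dx+12)=12^{d-1}\bigl(d\zeta+(12-2d)+d\zeta^{-1}\bigr).\]
Let $\Phi$ be a power of the associated product with trivial character. It has the stated weight and vanishes on $\{z=0\}$.

Along \eqref{humbert}, the holomorphic $2$-form has period zero on the cycle
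\[n\,a_1\wedge b_2-l\,a_1\wedge b_1-m\,a_2\wedge b_1.\]
This cycle is therefore algebraic, with square $2nm$ and degree $\pm l$. Taking multiples of it, we see that each component of the divisor of $\Phi$ lies in some $H(n,l)$ with $c(n,l)\neq0$. Replacing $\xi$ by $\pm\xi+j\theta$ changes neither $H(n,l)$ nor $c(n,l)$, so we may assume $0\le l\le d$. Since $\psi$ is weak, $n\ge0$, and hence $l>0$. If $n=0$, the $q^0$-term shows that $l=1$.
\end{proof}

\begin{prop}\label{small}
If $d\le4$, every complete curve in $X_d$ meets $P$. Every irreducible complete curve in $X_5\setminus P$ is contained in $H(1,5)$.
\end{prop}
\begin{proof}
A meromorphic form of positive weight has a zero on every irreducible complete curve that is not contained in its polar divisor. For $d\le4$, no pair $(n,l)$ in Lemma \ref{relation} satisfies $l^2>4dn$. So $\Phi$ is holomorphic and vanishes only on $P$.

For $d=5$, there are forms of weights $5$ and $8$ whose divisors on $\HH_2$ are $7P+H'$ and $4P+2H'+2H(1,5)$, where $H'$ is a Humbert surface of discriminant $4$ \cite[\S2]{GPY}. The square of the first divided by the second has weight $2$ and divisor $10P-2H(1,5)$.
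\end{proof}

For $d\ge7$ we use $\Phi$ to contract $P$, in the spirit of Looijenga's treatment of arrangement complements \cite{Lo}.

\begin{prop}\label{large}
Let $X\to X_d$ be the cover given by a subgroup of finite index, and let $P_X$ be the preimage of $P$. Let $\Sigma\subset X$ be a countable union of closed curves and points.
\begin{enumerate}
\item If $d\ge7$, any two points of $X\setminus(P_X\cup\Sigma)$ lie on an irreducible complete curve in this set.
\item If $d\ge6$, this set contains a complete curve through a point with $\End(A)=\Z$.
\end{enumerate}
\end{prop}
\begin{proof}
After taking a power, $\Phi$ is a rational section of a line bundle on $X^*$. Its divisor is $D+R$, where $D$ is effective with support the closure of $P_X$. By Lemma \ref{disjoint}, the supports of $D$ and $R$ meet in a finite subset of the boundary. Away from that subset, both divisors are Cartier.

Let $Y\subset X^*$ be a very general hypersurface section of large degree, chosen through the two points in case (1). It is irreducible and misses the finite subset. It meets $\Sigma$ and the boundary in a countable set $W$, and its very general point has $\End(A)=\Z$. Restrict $D$ and $R$ to $Y$, where they become disjoint Cartier divisors with $D\ne0$.

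Suppose $d\ge7$. The weight of $\Phi$ is negative, so $\mathcal{L}=\mathcal{O}_Y(-D-R)$ is ample. The bundle $\mathcal{N}=\mathcal{L}(D)=\mathcal{O}_Y(-R)$ is trivial near $D$. For large $j$ we have $H^1(Y,\mathcal{L}^j)=0$, and the sequence
\[0\to\mathcal{L}^j\to\mathcal{N}^j\to\mathcal{O}_{jD}\to0\]
gives a section of $\mathcal{N}^j$ with no zero on $D$. The sections coming from $\mathcal{L}^j$ vanish on $D$ and embed $Y\setminus D$. So $\mathcal{N}^j$ defines a morphism whose image is a projective compactification of $Y\setminus D$ by finitely many points. Lemma \ref{curves}, applied to this image, proves (1). It also proves (2) for $d\ge7$.

Suppose $d=6$. Then $\Phi$ is a rational function on $Y$. Near $D$ it is regular and vanishes exactly on $D$. Choose a resolution $\tilde Y\to Y$ on which $\Phi$ becomes a morphism, and let $\tilde Y\to C$ be its Stein factorization. The preimage of $D$ is a non-empty union of whole fibers. The preimage of a point of $Y$ either lies in these fibers or misses them, so it has finite image in $C$. A very general fiber therefore maps to a complete curve in $Y$ that avoids $D\cup W$ and contains a very general point of $Y$.
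\end{proof}

\section{Genus $3$ Kodaira fibrations: the non-simple case}\label{three}
For $d\ge5$, the number $d^2-4d$ lies strictly between $(d-3)^2$ and $(d-2)^2$. Hence $L_d=\Q(\sqrt{d^2-4d})$ is a real quadratic field. A component $H$ of $H(1,d)$ is the image of a Hilbert modular surface for $L_d=\Q(\alpha)$. It has finite boundary, and it misses $P$ by Lemma \ref{disjoint}.

\begin{lem}\label{shimura}
If an indefinite quaternion division algebra $Q$ is split by $L_d$, then $H$ contains a compact Shimura curve of abelian surfaces with multiplication by $Q$.
\end{lem}
\begin{proof}
Write $L_d=\Q(\rho)\subset Q$ with $\rho$ of trace zero. Choose $\nu\in Q$ with $\nu\rho=-\rho\nu$ and $\nu^2<0$. Left multiplication by $\rho$ is self-adjoint for the symplectic form $\mathrm{trd}(\nu x\bar y)$ on $Q$. A four-dimensional symplectic space with a self-adjoint action of $L_d$ is the trace of a symplectic plane over $L_d$, so it is unique up to isomorphism. We may thus identify $Q$ with the rational homology of a member of $H$. The polarized complex structures given by right multiplication in $Q\otimes\R$ then form a half-plane that maps onto the required curve.
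\end{proof}

\begin{proof}[Proof of Theorem \ref{genus three}]
Suppose that $f$ has fixed part $(E,d)$. The complement of $E$ in $J(F_b)$ has a polarization of type $(1,d)$ \cite[\S12.1]{BL}. It contains no elliptic curve of degree $1$, because $J(F_b)$ is indecomposable. We obtain a complete curve in $X_d\setminus P$. Proposition \ref{small} and \eqref{table} give all the stated restrictions.

Conversely, let $d\ge5$ and let $C\subset X_d\setminus P$ be a complete curve along which $\Hom(E,A)=0$. Give $E$ the polarization of degree $d$ and glue it to the surfaces $A$. By Lemma \ref{gluing} with $A_1=E$, and by Lemma \ref{torelli}, we get a Kodaira fibration with fixed part $(E,d)$ and with the same connected monodromy group as $C$. It remains to choose $C$.

The locus $\Sigma$ where $\Hom(E,A)\ne0$ is a countable union of curves. For $d\ge6$, Proposition \ref{large}(2) gives a curve $C$ with group $Sp(4)$.

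On $H$, the points of $\Sigma$ are isogenous to $E^2$ and so are countable in number. Lemma \ref{curves} gives a complete curve in $H\setminus\Sigma$ through a very general point. Its group is $R_{L_d/\Q}SL(2)$.

Finally, let $Q$ be an indefinite algebra that is split by $L_d$ but not by $\End_\Q(E)$. For example, let $Q$ be ramified at two primes that are inert in the first field and split in the second. If $Q$ acts on $A$, then $\Hom(E,A)\otimes\Q$ is a module over the division algebra $Q\otimes\End_\Q(E)$. Its dimension over $\End_\Q(E)$ is at most $2$, so it is zero. The curve of Lemma \ref{shimura} therefore misses $\Sigma$, and its group is $SL_1(Q)$.
\end{proof}

\begin{rem}\label{comparison}
The group $SL_1(Q)$ is excluded in \cite[Lemma 4.5]{F1} on the ground that a Shimura curve is not a ball quotient, but the upper half-plane is the one-dimensional ball. The exclusion of complete intersection examples with unitary group in \cite[Proposition 5.1]{F1} counts non-simple points as decomposable; compare Proposition \ref{lattice}.

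The construction of $Sp(4)$ in \cite{F1,F2} uses the assertion that a suitable Hecke translate meets the decomposable locus only at abelian varieties with a repeated isogeny factor. The divisor $P$ contradicts this assertion. The genus $4$ example with group $Sp(6)$ stated in \cite[\S9]{F2} rests on the same assertion, and for this reason we treat $\fsp_6$ as undecided.
\end{rem}

\section{Genus $4$ Kodaira fibrations: the non-simple case}\label{four}
\subsection{Two moving surfaces}
Let $d$ be a prime, and let $(A_t)_{t\in C}$ be a non-isotrivial family of $(1,d)$-polarized surfaces over a smooth complete curve. Let $(A_x)_{x\in X}$ be the universal family over a level cover $X\to X_d$. Double both polarizations. After a base change of $C$ and an increase of the level, gluing gives a principally polarized family of fourfolds over $C\times X$.

Since $d$ is prime, all polarized products in $X_d$ lie in $P$. A doubled polarization is not principal on any non-zero abelian subvariety. By Lemma \ref{gluing}, the fiber over $(t,x)$ is indecomposable whenever
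\begin{equation}\label{good}
\Hom(A_t,A_x)=0\quad\text{and at least one of $A_t$, $A_x$ lies outside $P$.}
\end{equation}

\begin{lem}\label{dominant}
The Schottky locus in $C\times X'$ has a component $Y$ of codimension $1$ that dominates both factors, in each of the following cases:
\begin{enumerate}
\item $X'=X$;
\item $X'\subset X$ is a suitable Hilbert modular surface for any given real quadratic field $L$.
\end{enumerate}
\end{lem}
\begin{proof}
For fixed $t$, condition \eqref{good} holds for very general $x$, and the map $\{t\}\times X\to\mathcal{A}_4$ has countable fibers. So Lemma \ref{two moduli} shows that the Schottky locus contains no slice $\{t\}\times X$. On the other hand, it meets every slice $C\times\{x\}$. Some component therefore dominates $X$. It is not a slice, so it also dominates $C$. This proves (1).

Near a general point, this component is the graph of a holomorphic function $t=u(x)$ with $du\ne0$. The $Sp(4,\Q)$-translates of a suitable $\HH_1\times\HH_1\subset\HH_2$ cover Hilbert modular surfaces for $L$, and they are dense among the real translates. The tangent planes of the real translates through a given point span the tangent space. Hence $u$ is non-constant on a germ of one of these surfaces. The graph over that germ lies in the component required in (2).
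\end{proof}

Given such a $Y$, choose very general points $x,x'\in X'$ in turn. The fibers of $Y$ over them are disjoint finite subsets of $C$. Let $C'\subset X'$ be any irreducible complete curve through $x$ and $x'$. Some irreducible curve $B\subset Y\cap(C\times C')$ dominates $C'$. By the choice of $x$ and $x'$, it also dominates $C$. If \eqref{good} holds on $C\times C'$, then Lemma \ref{torelli} turns $B$ into a Kodaira fibration. Its group $T$ is a subgroup of the product of the groups of $C$ and $C'$, and it surjects onto both.

\begin{prop}\label{products}
The following occur in genus $4$.
\begin{enumerate}
\item The group $G\times Sp(4)$, where $G$ is the group of any given non-isotrivial family of abelian surfaces over a smooth complete curve. Moreover, a base change of this family is an isogeny factor of the relative Jacobian.
\item The group $SL_1(Q)\times R_{L/\Q}SL(2)$, for any indefinite quaternion division algebra $Q$ and any real quadratic field $L$ that does not split $Q$.
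\end{enumerate}
\end{prop}
\begin{proof}
(1) After a base change and an isogeny, the family has a polarization of type $(1,7)$. Take $d=7$ and $X'=X$. The very general $A_t$ is simple, so only countably many $A_t$ are not. Hence the points $x$ with $\Hom(A_t,A_x)\neq0$ for some $t$ lie in a countable union $\Sigma$ of curves and points. Proposition \ref{large}(1) gives a curve $C'$ avoiding $P_X\cup\Sigma$, so \eqref{good} holds on $C\times C'$.

By Goursat's lemma, $T=G\times Sp(4)$ unless $G=Sp(4)$ and $\mathfrak{t}$ is the graph of an isomorphism. In that case the $T$-invariant maps $H_1(A_t,\Q)\to H_1(A_x,\Q)$ form a one-dimensional sub-Hodge structure, by the theorem of the fixed part. It must have type $(0,0)$, which contradicts \eqref{good}.

(2) Choose a prime $d\ge5$ with $d\equiv4+\ell\pmod{\ell^2}$ for each odd prime $\ell$ at which $Q$ ramifies. Then $d^2-4d$ has valuation $1$ at these primes and is congruent to $5$ modulo $8$. So $L_d$ splits $Q$. Let $C$ cover the Shimura curve of Lemma \ref{shimura}, which misses $P$, and take $X'$ as in Lemma \ref{dominant}(2).

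For $x\in X'$, both $A_t$ and $A_x$ are isotypic. If $\Hom(A_t,A_x)\neq0$, they are therefore isogenous. Since $L$ does not embed in $Q$, they are then of CM type. Lemma \ref{curves} gives a curve $C'$ avoiding the countably many CM points of $X'$, so \eqref{good} holds. The groups of $C$ and $C'$ are almost simple over $\Q$ and have different dimensions, so $T$ is their product.
\end{proof}

\begin{proof}[Proof of Theorem \ref{universal}]
The first statement is Proposition \ref{products}(1). For the second, let $C\subset\mathcal{A}_2[3]$ be the complete curve cut out by two general modular forms of large weight. The map $\pi_1(C)\to\pi_1(\mathcal{A}_2[3])$ is surjective by the Lefschetz theorem \cite[II.5.1]{GM}.

Suppose that, after a base change $B\to C$, the universal family is isogenous to a subfamily of the Jacobian of a genus $3$ Kodaira fibration. This subfamily gives a map $B\to X_d\setminus P$ for some $d$. Its very general member has Picard number $1$, so it is obtained from the universal family by changing the lattice and rescaling the polarization. The stabilizer of the new lattice defines a connected finite \'etale cover $X\to\mathcal{A}_2[3]$ with a finite surjection $X\to X_d$, and $B$ lifts to $X$.

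The preimage of $C$ in $X$ is connected, so $B$ maps onto it. But this preimage is an intersection of two ample divisors of $X^*$, and hence it meets the preimage of $P$. This is a contradiction.
\end{proof}

\subsection{A constant factor}
The next argument uses the double covers of Gonz\'alez-D\'iez and Harvey \cite{GH}.

\begin{prop}\label{constant surface}
The group $Sp(4)$, and the group $R_{L/\Q}SL(2)$ for every real quadratic field $L$, occur in genus $4$ with a constant simple abelian surface as the complementary factor.
\end{prop}
\begin{proof}
Let $C$ be a curve of genus $2$ whose moduli point has transcendence degree $3$ over $\Q$. In particular $\End J(C)=\Z$. Let $Y$ be a component of the smooth projective surface
\[\{(x,y,\eta)\in C\times C\times J(C)\mid 2\eta=[x-y]\}.\]
For $s=(x,y,\eta)$, the square root $\eta(y)$ of $\mathcal{O}(x+y)$ defines a double cover $F_s\to C$. It is smooth of genus $4$ over the open set $Y^\circ=\{x\ne y\}=\{2\eta\ne0\}$. There it has a principally polarized Prym surface $\Pi_s$. The map $s\mapsto\Pi_s$ has countable fibers by the Torelli theorem, and it extends to a morphism $\pi\colon Y\to\mathcal{A}_2^*$ \cite{Bo}.

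If $x=y$, then $F_s$ has one node, and its normalization is the \'etale double cover defined by $\eta$. So $\pi(s)$ lies in the boundary stratum $\mathcal{A}_1$ if $\eta\ne0$, and $\pi(s)$ is isogenous to $J(C)$ if $\eta=0$.

For $s\in Y^\circ$, the curve $F_s$ determines $(C,x+y)$ up to finitely many choices. Its moduli point therefore has transcendence degree at least $3$, and equal to $5$ for very general $s$. By Lemma \ref{two moduli}, the transcendence degree of $\Pi_s$ is smaller by at most $2$. Hence no $\Pi_s$ is of CM type, and the very general $\Pi_s$ has endomorphism ring $\Z$.

The projection $Y\to J(C)$ is surjective. Pulling back a complete curve that misses the $2$-torsion points, we find a complete curve in $Y^\circ$ through a very general point. Its group is $Sp(4)$.

Now let $H^*\subset\mathcal{A}_2^*$ be the closure of a Humbert surface for $L$. It is the zero set of a modular form \cite[Chapter IX]{vdG}, so $\pi^{-1}(H^*)$ contains a complete curve. The field $L$ acts on the rational character group of the toric part of any degeneration, so $H^*$ misses $\mathcal{A}_1$. It also misses the isogeny class of $J(C)$. The curve therefore lies in $Y^\circ$. Its image under $\pi$ contains no CM point, so it is not a Shimura curve. By Lemma \ref{hilbert}, its group is $R_{L/\Q}SL(2)$. In both cases Lemma \ref{torelli} gives the fibration.
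\end{proof}

\begin{prop}\label{constant curve}
For every totally real cubic field $L$ and every elliptic curve $E$, the group $R_{L/\Q}SL(2)$ occurs in genus $4$ with constant factor $E$.
\end{prop}
\begin{proof}
Let $\mathfrak{d}$ be the different of $L$ and $D$ its norm. Choose a prime ideal $\mathfrak{p}$ of prime norm $p>D$. The lattice $\mathcal{O}_L\oplus\mathfrak{p}\mathfrak{d}^{-1}$ with the form $\mathrm{tr}_{L/\Q}\det(u,v)$ has dual $\mathfrak{p}^{-1}\oplus\mathfrak{d}^{-1}$. It defines a Hilbert modular threefold $Z$ of abelian varieties with polarization of type $(1,1,p)$.

Suppose that a member of $Z$ is a polarized product. Then it has an elliptic factor of degree $1$ or $p$. For an oriented basis $u,v$ of the lattice of this factor, $\mu=\det(u,v)\in\mathfrak{p}\mathfrak{d}^{-1}$ is totally positive, and its trace is the degree. In degree $p$, the vectors $u/p$ and $v/p$ lie in the dual lattice, so $\mu/p\in p\mathfrak{p}^{-1}\mathfrak{d}^{-1}$. In either case we obtain a totally positive element of trace $1$ and norm at least $p/D>1$, which is impossible.

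Glue the family to $E$, with the polarization of degree $p$, over a level cover of $Z$. By Lemma \ref{gluing}, the result is indecomposable except at the countably many members isogenous to $E^3$. The Schottky locus has a component of dimension at least $2$. By Lemma \ref{hilbert}, this component contains a point with endomorphism algebra $L$. Apply Lemmas \ref{curves} and \ref{torelli}.
\end{proof}

\section{Connected Monodromy in Genus $3$ and $4$}\label{final}
We now collect the groups over $\Q$. As in \eqref{table}, $L$ denotes a totally real field, $K$ an imaginary quadratic field, and $Q$ an indefinite quaternion division algebra over $\Q$.

\begin{thm}\label{main}
\begin{enumerate}
\item The connected monodromy groups of genus $3$ Kodaira fibrations are exactly the groups in \eqref{table}. The possible fixed parts are given by Theorem \ref{genus three}.
\item Each of the following is the connected monodromy group of a genus $4$ Kodaira fibration.
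\begin{enumerate}
\item With simple very general Jacobian: $Sp(8)$; $R_{L/\Q}SL(2)$ for $L$ quartic with no quadratic subfield; and $SU_K(2,2)$ for $K$ of odd discriminant.
\item With two moving surfaces: $Sp(4)\times Sp(4)$; $Sp(4)\times R_{L/\Q}SL(2)$ for $L$ quadratic; $Sp(4)\times SL_1(Q)$; and $SL_1(Q)\times R_{L/\Q}SL(2)$ for $L$ quadratic and not splitting $Q$.
\item With a constant simple surface: $Sp(4)$, and $R_{L/\Q}SL(2)$ for $L$ quadratic.
\item With a constant elliptic curve: $R_{L/\Q}SL(2)$ for $L$ cubic.
\end{enumerate}
\end{enumerate}
\end{thm}
\begin{proof}
A complete curve through a very general point of $\mathcal{M}_g$ has group $Sp(2g)$, and such curves exist for all $g\ge3$; see \cite[\S2]{F1}.

In genus $3$, no group outside \eqref{table} is possible, by Section \ref{restrictions}. The cubic and unitary groups occur by Propositions \ref{real} and \ref{unitary}. Every real quadratic field equals $L_d$ for some $d\ge5$: take $d-2$ to be the trace of a totally positive unit other than $1$. Every $Q$ is split by some real quadratic field. So the proof of Theorem \ref{genus three}, with $E$ not of CM type, realizes all the remaining groups.

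In genus $4$, part (a) follows from Propositions \ref{real} and \ref{unitary}. Parts (b), (c) and (d) are Propositions \ref{products}, \ref{constant surface} and \ref{constant curve}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{genus four}]
The restrictions are Proposition \ref{list}. In cases (a), (b) and (c) of Theorem \ref{main}(2), the very general Jacobian has no elliptic factor, and the symmetric space of $T(\R)$ has dimension at least $2$. These fibrations are therefore non-exceptional. Case (a) gives $\fsp_8$, $\fsl_2^4$ and $\fsl_4$. Case (b) gives $\fsp_4\times\fsp_4$, $\fsp_4\times\fsl_2^2$, $\fsp_4\times\fsl_2$ and $\fsl_2^3$. Case (c) gives $\fsp_4$ and $\fsl_2^2$.
\end{proof}

\end{document}
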